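\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{resul}[propo]{Result}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{conje}[propo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{oprob}[propo]{Open problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\DeclareMathOperator{\Aff}{Aff}

\title[Free arrangements with large moduli spaces]
{Free, not inductively free arrangements\\ with moduli spaces of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

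\begin{abstract}
For every $d\ge1$ we construct an intersection lattice of $16d+19$ complex lines whose moduli space has dimension $d$ and consists of free, not inductively free arrangements. For large $d$ we prove that fewer lines do not suffice. We also obtain free, not recursively free arrangements with $d$ moduli, in rank three in odd characteristic and in every higher rank over $\CC$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an arrangement of hyperplanes $\Ac$ over a field $K$, with module of derivations $D(\Ac)$ and intersection lattice $L(\Ac)$. The arrangements with a given lattice $L$ form a moduli space $\Vc_K(L)$; definitions are recalled in Sections \ref{prel} and \ref{moduli}. The central question on these spaces is:

\begin{oprob}[Terao]
If one member of $\Vc_\CC(L)$ is free, are all of them free?
\end{oprob}

Recent preprints give a positive answer for at most $18$ lines \cite{AS}, and a negative answer when $\CC$ is replaced by $\FF_{121}$ \cite{T}. The answer is positive if $L$ is inductively free, and also if it is \emph{rigid}, that is, if $\Vc_\CC(L)$ is a single finite Galois orbit. Yoshinaga \cite{Y14} asked whether these two cases cover everything:

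\begin{conje}\label{yosh}
Every free arrangement in characteristic zero is inductively free or rigid.
\end{conje}

Cuntz \cite{C} refuted this with two lattices of $13$ and $15$ lines. The first was found independently in \cite{AKN}, and the two papers were merged into \cite{ACKN}. Both moduli spaces have dimension one, and their general members are free but not recursively free, a phenomenon discovered in \cite{CH}. These examples leave open whether the conjecture fails in rank three for only finitely many lattices, or becomes true when a bounded number of moduli is allowed. We know of no earlier infinite family of non rigid counterexamples of rank three, nor of one such example with two moduli.

\begin{resul}\label{main}
Let $d\ge1$.
\begin{enumerate}
\item There is a lattice $L$ of rank three such that $\Vc_\CC(L)$ has dimension $d$ and consists entirely of arrangements with $16d+19$ hyperplanes which are free but not inductively free.
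\item This is optimal for all sufficiently large $d$: if $\Ac$ is a free, not inductively free arrangement in $\CC^3$ and $\dim\Vc_\CC(L(\Ac))=d$, then $|\Ac|\ge16d+19$.
\item If $K$ is algebraically closed of odd characteristic, there is a lattice $L$ of rank three such that $\Vc_K(L)$ has dimension $d$ and consists entirely of free, not recursively free arrangements.
\item In each rank $\ell\ge4$ there is an irreducible lattice $L$ such that $\Vc_\CC(L)$ has dimension $d$ and its general member is free but not recursively free.
\end{enumerate}
\end{resul}

\begin{corol}
Already in rank three, Conjecture \ref{yosh} remains false if rigidity is replaced by any fixed bound on the dimension of the moduli space.
\end{corol}

The main statements are (1) and (2). Parts (3) and (4) start from the example with $13$ lines, and (4) is an easy consequence of it. We do not obtain (3) over $\CC$: the arrangements in (1) are recursively free.

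\begin{oprob}
Is the number of moduli of free, not recursively free arrangements in $\CC^3$ bounded?
\end{oprob}

Our construction adds orbits of a finite group to two pencils of lines. Orbits of roots of unity were used in a related way by DiPasquale and Wakefield \cite{DW} to build free arrangements of higher rank. The starting point for (1) is a triangular arrangement in the sense of Marchesi and Vall\`es \cite{MV}, and it is free by their criterion. Non-free families of triangular arrangements have recently been used to disprove the generalized Terao conjecture \cite{AAS}.

\section{Preliminaries}\label{prel}

Our reference is \cite{OT}. Let $K$ be algebraically closed. For a central arrangement $\Ac$ in $K^\ell$ with linear forms $\alpha_H$, the module $D(\Ac)$ consists of the polynomial derivations $\theta$ with $\alpha_H\mid\theta(\alpha_H)$ for all $H\in\Ac$. If it is free, $\Ac$ is called \emph{free}, and the degrees of a homogeneous basis are its \emph{exponents}.

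A recursively free arrangement is joined to the empty one by a chain of free arrangements in which each step adds or deletes one hyperplane. For $\ell=3$ this characterizes recursive freeness, and $\Ac$ is inductively free if and only if it can be reached by additions alone.

\begin{defin}
A nonempty free arrangement is \emph{minimal} if no deletion of one hyperplane is free. It is \emph{isolated} if, moreover, no addition of one hyperplane is free.
\end{defin}

Minimal arrangements are not inductively free, and isolated ones are not recursively free.

We view an arrangement $\Ac$ in $K^3$ as a set of $n$ projective lines. Let $m_P$ be the number of its lines through a point $P$. For any line $H$, let $n_H$ be the number of points in which $H$ meets the lines of $\Ac\setminus\{H\}$. Fix $H_\infty=\ker z\in\Ac$. Then $D(\Ac)$ is the direct sum of the multiples of the Euler derivation and of
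\[ D_z(\Ac)=\{\theta\in D(\Ac)\mid\theta(z)=0\}. \]
Put $b_2=\sum(m_P-1)$, the sum being over the intersection points outside $H_\infty$. If $\Ac$ is free, we write its exponents as $1,a,b$ with $a\le b$. Then $a+b=n-1$ and $ab=b_2$ by \cite[Thm.~4.137]{OT}.

\begin{theor}\label{abe}
Let $\Ac$ be free with exponents $1,a,b$, and let $H$ be a line.
\begin{enumerate}
\item \cite[Thms.~4.46, 4.51]{OT} Adding or deleting $H$ gives a free arrangement if and only if $n_H\in\{a+1,b+1\}$. In that case $n_H-1$ remains an exponent.
\item \cite{A} If $H\in\Ac$, then $n_H\le a+1$ or $n_H=b+1$. If $H\notin\Ac$, then $n_H=a+1$ or $n_H\ge b+1$.
\end{enumerate}
\end{theor}

In particular, for a minimal arrangement and any line $H$,
\begin{equation}\label{member}
H\in\Ac\iff n_H\le a.
\end{equation}

\begin{theor}[Yoshinaga \cite{Y05}; see \cite{A} for arbitrary fields]\label{crit}
Let $d_1,d_2$ be the exponents of the Ziegler multirestriction of $\Ac$ to $H_\infty$. If $b_2=d_1d_2$, then $\Ac$ is free with exponents $1,d_1,d_2$.
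\end{theor}

We also need a standard count. For an intersection point $P$, let $z_P=\sum(m_Q-1)$, summed over the intersection points $Q$ which lie on no line of $\Ac$ through $P$.

\begin{lemma}\label{count}
If $\Ac$ is free, then $z_P=(a-m_P+1)(b-m_P+1)$. If $z_P=0$, then $\Ac$ is inductively free.
\end{lemma}
\begin{proof}
Choosing $H_\infty$ through $P$ gives $b_2=(m_P-1)(n-m_P)+z_P$, whence the formula. If $z_P=0$, then $P$ is modular and $\Ac$ is supersolvable, hence inductively free \cite[Thm.~4.58]{OT}.
\end{proof}

\section{Intersection lattices and moduli spaces}\label{moduli}

A \emph{realization} of a lattice $L$ of rank $\ell$ is a family of hyperplanes in $K^\ell$, labeled by the atoms of $L$, with intersection lattice $L$. The \emph{moduli space} $\Vc_K(L)$ is the variety of realizations modulo projectivities. Forgetting the labels does not change its dimension.

Let $X,Y\subset K$ be finite nonempty sets, and let $G$ be a finite subset of the group $\Aff(K)$ of maps $x\mapsto\alpha x+\beta$, $\alpha\ne0$. We write $\Ac(X,Y,G)$ for the arrangement consisting of $H_\infty$ and the affine lines
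\[ x=\xi\ \ (\xi\in X),\qquad y=\eta\ \ (\eta\in Y),\qquad y=g(x)\ \ (g\in G), \]
which we call vertical, horizontal and slanted. We identify $K^*$ with the group of linear maps in $\Aff(K)$. The moduli in our examples come from the following observation.

\begin{propo}\label{infl}
Suppose that $G$ lies in a finite subgroup $\Gamma$ of $\Aff(K)$. Let $\Omega\subset K\setminus(X\cup Y)$ be a finite union of free $\Gamma$-orbits. Put $M=|\Omega|$ and $F(x,z)=\prod_{\omega\in\Omega}(x-\omega z)$. Then
\[ p\,\partial_x+r\,\partial_y\longmapsto F(x,z)\,p\,\partial_x+F(y,z)\,r\,\partial_y \]
is an isomorphism from $D_z(\Ac(X,Y,G))$ to $D_z(\Ac(X\cup\Omega,Y\cup\Omega,G))$. Thus if the first arrangement is free with exponents $1,a,b$, the second is free with exponents $1,a+M,b+M$.
\end{propo}
\begin{proof}
The map is a bijection between the derivations which kill $z$ and are tangent to the vertical and horizontal lines of the respective arrangements. Let $g(x)=\alpha x+\beta$ be in $G$. It permutes $\Omega$, and $\alpha^M=1$ because $|\Gamma|$ divides $M$. Hence $F(y,z)$ and $F(x,z)$ restrict to the same nonzero polynomial on the plane $y=\alpha x+\beta z$. So a derivation is tangent to this plane if and only if its image is.
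\end{proof}

For fixed $X,Y,G$, assume that $X\cup Y$ lies in one $\Gamma$-orbit, as it will below. Then the lattice of the larger arrangement depends only on the number of orbits in $\Omega$. Indeed, the new intersection points are the triple points $(\omega,g(\omega))$ with $\omega\in\Omega$, $g\in G$, and double points.

\section{Examples}

\subsection{Arrangements with $16d+19$ hyperplanes}

Let $\mu_N\subset\CC^*$ be the group of $N$-th roots of unity.

\begin{lemma}[{\cite[Thm.~4.1]{MV}}]\label{mv}
Let $X,Y,G\subseteq\mu_N$ be nonempty, with complements $X',Y',G'$ in $\mu_N$. If $G'X'\cap Y'=\emptyset$, then $\Ac(X\cup\{0\},Y\cup\{0\},G)$ is free and $N+1$ is one of its exponents.
\end{lemma}
\begin{proof}
Let $f_1,f_2,f_3$ be the products of the linear forms belonging to $X,Y,G$. The elements of $D_z$ are the $xp\,\partial_x+yr\,\partial_y$ with $f_1\mid p$, $f_2\mid r$ and $f_3\mid r-p$. So $D_z$ is the module of syzygies of $f=(f_1,f_2,f_3)$. Define $f'=(f'_1,f'_2,f'_3)$ by
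\[ f_1f'_1=x^N-z^N,\qquad f_2f'_2=z^N-y^N,\qquad f_3f'_3=y^N-x^N. \]
By hypothesis the $f'_i$ have no common projective zero. As $\sum f_if'_i=0$, exactness of the Koszul complex shows that $f$ is the cross product of $f'$ with some vector $f''$. The $f_i$ are coprime, so $f',f''$ is a basis of the syzygies by the Hilbert--Burch theorem. The derivation given by $f'$ has degree $N+1$.
\end{proof}

Let $\zeta$ be a primitive eighth root of unity, and put
\[ X'=\{1,\zeta\},\qquad Y'=\{1,\zeta^3\},\qquad G'=\{\zeta,\zeta^4,\zeta^5,\zeta^6\}. \]
Their complements $X$, $Y$ and $G=\{1,\zeta^2,\zeta^3,\zeta^7\}$ in $\mu_8$ satisfy
\begin{equation}\label{trio}
Y=G'X',\qquad X=Y'/G',\qquad G=Y'/X'.
\end{equation}
Let $\Omega$ be a union of $d$ cosets of $\mu_8$ in $\CC^*\setminus\mu_8$, and set
\[ \Ac_{\zeta,\Omega}=\Ac(X\cup\{0\}\cup\Omega,\ Y\cup\{0\}\cup\Omega,\ G). \]
This arrangement has $16d+19$ lines. The next proposition proves Result \ref{main} (1).

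\begin{propo}
The arrangement $\Ac_{\zeta,\Omega}$ is free with exponents $1$, $8d+9$, $8d+9$, and it is minimal. Every realization of its lattice is projectively equivalent to some $\Ac_{\tilde\zeta,\tilde\Omega}$, and the moduli space has dimension $d$.
\end{propo}
\begin{proof}
For $\Omega=\emptyset$, Lemma \ref{mv} gives freeness with exponents $1,9,9$. Proposition \ref{infl} gives the general case.

We have $n_{H_\infty}=6$. The lines $x=\omega$ and $y=\omega$ with $\omega\in\Omega\cup\{0\}$ have $n_H=8d+8$. For the lines belonging to $\xi\in X$, $\eta\in Y$ and $g\in G$, the number $n_H-(8d+8)$ equals
\[ |Y'\cap G\xi|,\qquad |X'\cap G^{-1}\eta|,\qquad |X'\cap g^{-1}Y| \]
respectively. Since $|X'|=|Y'|=2$, each of these is at most $1$ by \eqref{trio}. So $n_H\le8d+9$ for all lines of the arrangement, which is therefore minimal by Theorem \ref{abe} (1).

In an arbitrary realization, choose coordinates such that the lines labeled $x=0$, $y=0$, $z=0$ and $y=x$ have these equations. The other lines are again vertical, horizontal, or of the form $y=\tilde gx$. The triple points on $y=x$ show that there is a single map $\varphi:X\cup Y\cup\Omega\to\CC^*$ giving the positions of both the vertical and the horizontal lines. The other triple points say that
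\[ \varphi(g\xi)=\tilde g\,\varphi(\xi)\quad\text{whenever } g\in G,\ \xi\in X\cup\Omega,\ g\xi\in Y\cup\Omega. \]
Apply this to one coset in $\Omega$, first with $g=\zeta^{-1}$. We find a primitive eighth root of unity $\tilde\zeta$ such that $\tilde g=\tilde\zeta^i$ for each $g=\zeta^i\in G$. Hence $\varphi$ maps each coset in $\Omega$ onto a coset of $\mu_8$.

The relations also connect all of $X\cup Y=\{\zeta,\dots,\zeta^7\}$. In terms of exponents, $g=\zeta^{-1}$ links $3,2,1$ and $7,6,5,4$, while $g=\zeta^2$ links $2$ to $4$. After rescaling we thus have $\varphi(\zeta^i)=\tilde\zeta^i$, and the realization is $\Ac_{\tilde\zeta,\varphi(\Omega)}$. Conversely, all these arrangements have the same lattice. So the moduli space consists of four copies of a dense open subset of $\CC^d$.
\end{proof}

If we add the eight lines belonging to $X',Y',G'$ one at a time, each arrangement is free by Lemma \ref{mv} and Proposition \ref{infl}, and the last one is supersolvable. Thus $\Ac_{\zeta,\Omega}$ is recursively free.

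\subsection{Arrangements in odd characteristic}

We first extend the example with $13$ lines of \cite{C,AKN} to all characteristics different from $2$, using symmetric coordinates. Put
\[ c_1=t,\qquad c_2=-1-1/t,\qquad c_3=-1/(1+t). \]
Then $c_1c_2c_3=1$ and $c_{i+1}=-1-1/c_i$, with indices modulo $3$. Let $\Cc_t$ be the arrangement defined by
\[ xyz(x+y+z)\prod_{i=1}^3(y-c_ix)(z-c_iy)(x-c_iz). \]

\begin{lemma}\label{seed}
Let $\operatorname{char}K\ne2$. There is a finite set $Z\subset K$ such that the $\Cc_t$ with $t\notin Z$ have the same lattice, are free with exponents $1,6,6$, and are isolated. Every realization of this lattice is equivalent to some $\Cc_t$.
\end{lemma}
\begin{proof}
Let $t$ be an indeterminate. The arguments below use only that finitely many rational functions of $t$ are nonzero, so they specialize outside a finite set.

Off the triangle $xyz=0$ we use the coordinates $(u,v,w)=(y/x,z/y,x/z)$, with $uvw=1$. The intersection points are:
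\begin{itemize}
\item the three vertices, of multiplicity $5$, and four double points on each side;
\item the three even permutations of $(c_1,c_2,c_3)$, which lie on $x+y+z=0$ and have multiplicity $4$;
\item the three odd permutations, of multiplicity $3$;
\item the nine cyclic shifts of the points $(c_i,c_i,c_i^{-2})$, which are double.
\end{itemize}
Hence $b_2=36$, and $n_H=6$ for all $H\in\Cc_t$.

The Ziegler restriction to $z=0$ is $x^4y^4h$ with $h=(x+y)\prod(y-c_ix)$. A derivation of degree $5$ for it has the form $x^4p\,\partial_x+y^4r\,\partial_y$ with $p,r$ linear and $h\mid y^3r-x^3p$. The coefficient of $x^2y^2$ in $h$ is $-3-2(c_1+c_2+c_3)\ne0$, which forces $p=r=0$. So the restriction has exponents $6,6$, and $\Cc_t$ is free by Theorem \ref{crit}. It is minimal by Theorem \ref{abe} (1).

Suppose that a line $H$ can be added. Then $n_H=7$, so the weights $m_P-1$ of the intersection points of $\Cc_t$ on $H$ add up to $6$. No two of these points are joined by a line of $\Cc_t$. We may use the cyclic permutation of $x,y,z$ and the field automorphism $c_i\mapsto c_{i+1}$ as symmetries.

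If $H$ contains a vertex, we may assume that $u$ is constant on $H$. The points not joined to this vertex are four double points, with distinct values $u=-1,c_1^{-2},c_2^{-2},c_3^{-2}$. The weight is then at most $5$. So $H$ contains no vertex, and has an equation $\lambda/u+v/\mu=1$.

If $H$ contains two intersection points on the sides, we may assume that $\lambda,\mu\in\{c_1,c_2,c_3,-1\}$, not both equal to $-1$. Substituting a root $\omega$ of $t^2+t+1$ for $t$ sends all $c_i$ and $c_i^{-2}$ to $\omega$. An intersection point on $H$ off the triangle would thus give $2=1$, $1-\omega=1$ or $1-\omega^{-1}=1$. So there is none, and the weight is at most $3$.

Therefore the points off the triangle contribute at least $5$. They cannot all be double, since only nine lines pass through such double points. By symmetry $H$ contains $(c_1,c_2,c_3)$ or $(c_1,c_3,c_2)$. Off the triangle, the points not joined to $(c_1,c_2,c_3)$ are three double points. Its stabilizer permutes them cyclically, and $H$ must contain two of them. The points not joined to $(c_1,c_3,c_2)$ are the two other triple points and three double points, each of which is joined to both of these triple points. Here $H$ must contain both triple points or all three double points. In the affine coordinates $(1/u,v)$, one of the following triples is thus collinear:
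\begin{gather*}
(1/c_1,c_2),\ (1/c_3,c_3),\ (c_1^2,c_1);\\
(1/c_1,c_3),\ (1/c_2,c_1),\ (1/c_3,c_2);\\
(1/c_1,c_3),\ (1/c_2,c_2),\ (c_1^2,c_1).
\end{gather*}
But their determinants have leading terms $-2t^2$, $t^2$, $t^2$ at $t=\infty$. Hence $\Cc_t$ is isolated.

Finally, normalize an arbitrary realization so that the four lines $xyz(x+y+z)=0$ keep their equations. The others become $u=u_i$, $v=v_i$, $w=w_i$, with $u_iv_jw_k=1$ whenever $\{i,j,k\}=\{1,2,3\}$. Thus $v_i=\beta u_i$ for a constant $\beta$. The quadruple points give $\beta u_{i+1}=-1-1/u_i$. So the M\"obius map $u\mapsto-(u+1)/(\beta u)$ has order three, which means $\beta=1$. The realization is $\Cc_{u_1}$.
\end{proof}

Now let $K$ have odd characteristic. Choose a finite subfield $\FF_q$ with $q\ge9$, so large that $-t$ does not generate $\FF_q^*$ for any $t\in Z$. Fix $t$ such that $-t$ generates $\FF_q^*$. We have $\Cc_t=\Ac(X,Y,G)$ with
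\[ X=\{0,c_1,c_2,c_3\},\quad Y=\{0,c_1^{-1},c_2^{-1},c_3^{-1}\},\quad G=\{c_1,c_2,c_3,e\}, \]
where $e(x)=-x-1$. The group $\Gamma=\Aff(\FF_q)$ acts freely on $K\setminus\FF_q$. Let $\Omega$ be a union of $d$ orbits in this set, put $M=dq(q-1)$, and let $\Bc_{t,\Omega}=\Ac(X\cup\Omega,Y\cup\Omega,G)$. The next proposition proves Result \ref{main} (3).

\begin{propo}
The arrangement $\Bc_{t,\Omega}$ is free with exponents $1$, $M+6$, $M+6$, and it is isolated. Every realization of its lattice is equivalent to an arrangement of the same form, and the moduli space has dimension $d$.
\end{propo}
\begin{proof}
Freeness follows from Proposition \ref{infl}. We have $n_{H_\infty}=6$, $n_H=M+6$ for the other lines of $\Cc_t$, and $n_H=M+5$ for the new lines. So $\Bc_{t,\Omega}$ is minimal.

Suppose that a line $H$ can be added. By Theorem \ref{abe} (1), some nonzero element of $D_z(\Bc_{t,\Omega})$ of degree $M+6$ is tangent to $H$. It is the image of some $\theta=p\,\partial_x+r\,\partial_y\in D_z(\Cc_t)$ of degree $6$. It suffices to show that $\theta$ is tangent to $H$. Indeed, complete $\theta$ to a basis $\theta,\theta'$ of $D_z(\Cc_t)$. Saito's criterion applied to $\theta$, $\alpha_H\theta'$ and the Euler derivation then shows that $\Cc_t\cup\{H\}$ is free, contrary to Lemma \ref{seed}.

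Tangency is clear if $H$ is vertical or horizontal. Otherwise $H$ is the graph of a map $h(x)=\alpha x+\beta$. Setting $z=1$, we have
\[ F(h(x))\,r|_H=\alpha F(x)\,p|_H. \]
If $r|_H=0$, then $p|_H=0$ and we are done. If not, $(F\circ h)/F$ is a rational function of degree at most $6$. Since $F$ is a polynomial in $x^q-x$, the function $(F\circ h)/F-\alpha^M$ vanishes at infinity to order at least $q-1>6$. Hence $F\circ h=\alpha^MF$, and it remains to prove $\alpha^M=1$.

The map $h$ lies in the stabilizer of $\Omega$ in $\Aff(K)$, a finite group containing $\Gamma$. This group is generated by its translation subgroup $V$ and one element with a fixed point $x_0$. Each element with linear part $\gamma\ne1$ has its fixed point in $x_0+(1-\gamma)^{-1}V=x_0+V$. This $V$-orbit contains the fixed point $0$ of $x\mapsto-x$, so it is disjoint from $\Omega$. Thus either $\alpha=1$, or $h$ fixes a point where $F\ne0$. In both cases $\alpha^M=1$.

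Now take any realization. By Lemma \ref{seed} it consists of some $\Cc_{\tilde t}$, with slanted lines $\tilde G$, and of vertical and horizontal lines indexed by sets $\Omega_1,\Omega_2$ with $g\Omega_1=\Omega_2$ for all $g\in\tilde G$. The lattice prescribes that $x\mapsto e^{-1}(\tilde tx)=-\tilde tx-1$ permutes $\Omega_1$ with order $q-1$. So $-\tilde t$ generates $\FF_q^*$.

The elements $g^{-1}g'$ with $g,g'\in\tilde G$ have no common fixed point, because the four slanted lines are not concurrent. The group they generate therefore contains a nontrivial translation. As its linear parts fill $\FF_q^*$, it equals $\Gamma$. Since $0\notin\Omega_1$, the set $\Omega_1=\Omega_2$ is a union of $d$ free orbits. There are finitely many choices for $\tilde t$ and one parameter for each orbit, so the dimension is $d$.
\end{proof}

\subsection{Arrangements of higher rank}

In $\CC^\ell$ with coordinates $x,y,z,w_4,\dots,w_\ell$, add to $\Cc_t$ (with $t\notin Z$) the hyperplanes $w_i=\lambda z$ for $\lambda\in\Lambda_i$, where $|\Lambda_4|=d+1$ and $|\Lambda_i|=2$ for $i>4$. This arrangement is irreducible. By Saito's criterion it is free: a basis consists of the Euler derivation, a basis of $D_z(\Cc_t)$, and the derivations $\prod_{\lambda\in\Lambda_i}(w_i-\lambda z)\,\partial_{w_i}$.

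By Lemma \ref{seed}, a realization of its lattice is given by a value of $t$ and by the sets $\Lambda_i$ up to affine maps. So there are $1+(d-1)=d$ moduli.

Localizations of free arrangements are free \cite[Thm.~4.37]{OT}. A chain of free arrangements joining ours to the empty one would thus localize at $x=y=z=0$ to such a chain for $\Cc_t$, with repetitions (compare \cite{HRS}). As $\Cc_t$ is isolated, this proves Result \ref{main} (4).

\section{The smallest examples}

We prove Result \ref{main} (2). The first step shows that a minimal arrangement with many moduli must be of the kind considered in Section \ref{moduli}. It rests on the principle that many triple points leave few degrees of freedom. See \cite{DGOS} for strong bounds of this type; here a sampling argument suffices.

The \emph{graph} of $(X,Y,G)$ is the bipartite graph on $X\sqcup Y$ in which $\xi\in X$ is adjacent to $\eta\in Y$ if $\eta=g(\xi)$ for some $g\in G$.

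\begin{propo}\label{structure}
Let $0<c<1$. There is a constant $C$ with the following property. Let $\Ac$ be a minimal arrangement of $n\ge C$ complex lines with $d=\dim\Vc_\CC(L(\Ac))\ge cn$. Then in suitable coordinates
\[ \Ac=\Ac(X\cup\{0\},Y\cup\{0\},G),\qquad X,Y,G\subset\CC^*, \]
where $G$ contains $1$ and generates a finite group $\mu_N$. If $\kappa$ is the number of components of the graph of $(X,Y,G)$, then $d\le\kappa-1$ and $2N(\kappa-C)\le n$.
\end{propo}
\begin{proof}
Implied constants depend only on $c$, and $n$ is large. Say that $\Sc\subseteq\Ac$ \emph{determines} a line if that line passes through two intersection points of $\Sc$. If all of $\Ac$ arises from $\Sc$ by repeatedly adding determined lines, then $d\le2|\Sc|$.

Put $\varepsilon=c/8$ and fix an integer $T$ with $2(1-\varepsilon^2)^{T/2}\le\varepsilon$. Call a point \emph{big} if $m_P>n/2-T$. By \eqref{member}, the intersection points on any $H\in\Ac$ satisfy
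\[ \sum_{P\in H}(m_P-2)=n-1-n_H\ge(n-1)/2. \]
If $H$ has no big point, its points can be split into two classes which each contribute at least $T$. Indeed, take as first class a single point contributing at least $T$ if there is one, and otherwise collect points until their contribution first reaches $T$. Each class then provides at least $T/2$ disjoint pairs of lines, different from $H$, which meet in a point of that class.

Select each line of $\Ac$ independently with probability $\varepsilon$. The selected lines fail to determine such an $H$ with probability at most $2(1-\varepsilon^2)^{T/2}\le\varepsilon$. Hence some set $\Sc$ of at most $2\varepsilon n$ lines contains or determines every line without a big point.

For every point $P$ we have $m_P\le a$, by \eqref{member} applied to a line of $\Ac$ missing $P$. Every $H\in\Ac$ through an intersection point $P$ contains another point of multiplicity at least three, since otherwise $n_H=n-m_P+1>a$. If there were at most one big point, adding two lines through it to $\Sc$ would therefore give $d\le4\varepsilon n+4<cn$.

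So there are two big points $P,Q$. By Lemma \ref{count}, $z_P$ and $z_Q$ are at most $(T+1)^2$. The line $PQ$ belongs to $\Ac$, as otherwise $z_P\ge m_Q-1$. Thus $\Ac=\Ac(X_1,Y_1,G)$, where $|G|=n+1-m_P-m_Q$ lies between $2$ and $2T+1$. We may assume that $G$ contains the identity.

Take $H_\infty$, the slanted lines, one vertical and one horizontal line, and one line from each component of the graph of $(X_1,Y_1,G)$. These successively determine all lines, so there are at least $d/2-O(1)$ components. A vertex $\xi\in X_1$ with $g(\xi)\notin Y_1$, or $\eta\in Y_1$ with $g^{-1}(\eta)\notin X_1$, for some $g\in G$, gives a point counted by $z_P$ or $z_Q$. Hence all but $O(1)$ components have no such vertex. Each of them consists of two copies of a finite orbit of the group generated by $G$.

This group preserves a finite set with at least two points, so it is finite. It thus fixes a point, which we take as origin, and it equals $\mu_N$ for some $N$. The line $x=0$ has $n_H=1+|Y_1\cup\{0\}|$, and each slanted line has at least that many intersection points. So $0\in X_1$ by \eqref{member}, and likewise $0\in Y_1$. Put $X=X_1\setminus\{0\}$ and $Y=Y_1\setminus\{0\}$. All but $O(1)$ of the $\kappa$ components have $2N$ vertices, which gives $2N(\kappa-C)\le n$.

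In any realization, normalize the lines $x=0$, $y=0$, $z=0$, $y=x$. A component formed by a full orbit forces all slopes to lie in $\mu_N$. Given the slopes, each component depends on at most one parameter, and one parameter is removed by scaling. So $d\le\kappa-1$.
\end{proof}

\begin{lemma}\label{eight}
If $N\le8$ in Proposition \ref{structure}, then $n=16(\kappa-1)+19$.
\end{lemma}
\begin{proof}
Put $\delta=b-a$, $\sigma=a-1-|X|$ and $\rho=a-1-|Y|$, so that $|G|=\sigma+\rho+\delta$. Exchanging $x$ and $y$, we may assume $\sigma\le\rho$. For $\xi,\eta,g\in\CC^*$, condition \eqref{member} reads
\begin{equation}\label{thr}
\begin{aligned}
\xi\in X&\iff|G\xi\setminus Y|<\rho,\\
\eta\in Y&\iff|G^{-1}\eta\setminus X|<\sigma,\\
g\in G&\iff|Y\setminus gX|<\sigma\iff|gX\setminus Y|<\rho.
\end{aligned}
\end{equation}
Lemma \ref{count}, applied to the common point of the vertical lines, gives
\begin{equation}\label{tot}
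\sum_{g\in G}|Y\setminus gX|=\sigma(\sigma+\delta)>0.
\end{equation}
In particular $\sigma\ge2$ and $|G|\ge4$.

\smallskip\noindent\emph{Step 1: exactly one coset is partial.}
By \eqref{thr}, a coset $O$ of $\mu_N$ is contained in both $X$ and $Y$, or is disjoint from both, or satisfies
\[ |O\cap X|>\rho+\delta,\quad|O\cap Y|>\sigma+\delta,\quad|O\setminus X|\ge\sigma,\quad|O\setminus Y|\ge\rho. \]
In the last case we call $O$ \emph{partial}. Such a coset exists by \eqref{tot}.

If $|G|=N$, then $|G\xi\setminus Y|$ is constant on $O$, contrary to \eqref{thr}. If $|G|=N-1$, it equals $|O\setminus Y|-1$ for exactly $|O\setminus Y|$ elements $\xi\in O$, and $|O\setminus Y|$ for the others. Then $|O\cap X|=|O\setminus Y|=\rho$, which is also impossible. So $|G|\le N-2$ and $N\ge6$.

By \eqref{thr}, $|Y\setminus hY|\le\sigma+\rho-2$ for all $h\in G/G$. Suppose that two cosets are partial. If $|G|>N/2$, then $G/G=\mu_N$, and summing over $h\ne1$ gives
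\[ \sum_O|O\cap Y|\,|O\setminus Y|\le(N-1)(\sigma+\rho-2). \]
For $\rho=2$ this implies $4(N-2)\le2(N-1)$. For $\rho\ge3$ it implies $6(N-3)\le(N-1)(N-4)$. Both are false for $6\le N\le8$.

Otherwise $N=8$, $|G|=4$ and $\sigma=\rho=2$. Then $G$ contains a generator $h$ of $\mu_8$ and an element $h'\ne1,h^{\pm1}$. As $|Y\setminus hY|\le2$, the set $Y$ meets both partial cosets in progressions of ratio $h$, of lengths between $3$ and $6$. But then $|Y\setminus h'Y|\ge4$, a contradiction.

\smallskip\noindent\emph{Step 2: a symmetric formulation.}
Identify $\mu_N$ and the partial coset with $\ZZ/N\ZZ$. Let $X_0,Y_0$ be the parts of $X,Y$ in this coset, with complements $X',Y'$. Since $|X_0|-|Y_0|=\rho-\sigma$, there is an integer $\pi$ with
\[ |X_0|=\rho+\pi+\delta,\qquad|Y_0|=\sigma+\pi+\delta,\qquad|G|=\sigma+\rho+\delta. \]
Consider the equation $\xi+g=\eta$. The \emph{degree} of a residue in one of the three positions is the number of ways to complete it to a solution with entries from the other two sets. By \eqref{thr}, the sets $X_0,Y_0,G$ consist exactly of the residues of degree greater than $\sigma+\delta$, $\rho+\delta$, $\pi+\delta$ respectively. By \eqref{tot}, the number of solutions with $\xi\in X_0$, $\eta\in Y_0$, $g\in G$ is
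\begin{equation}\label{sol}
|G|(\pi+\delta)+\sigma\rho=\sigma\rho+\rho\pi+\pi\sigma+\delta(\sigma+\rho+\pi+\delta).
\end{equation}
These conditions are symmetric in $(X_0,\sigma)$, $(-Y_0,\rho)$, $(G,\pi)$. Summing degrees over $G$ gives $\sigma\rho\ge|G|$, that is, $(\sigma-1)(\rho-1)\ge\delta+1$. The same holds for the other two pairs, so $\pi\ge2$. Put
\[ \tau=N-\sigma-\rho-\pi-\delta=|X'|-\sigma\ge0. \]

\smallskip\noindent\emph{Step 3: $\sigma+\rho+\pi\ge8$.}
Suppose not. This step uses only the conditions of Step 2, so we may assume $\sigma=\rho=2$ and $\pi\in\{2,3\}$. Then $\delta=0$, $|G|=4$ and $N=4+\pi+\tau$. Moreover $|Y_0\setminus(g+X_0)|=1$ for each $g\in G$. Hence $\nu(g)=|Y'\cap(g+X')|$ equals $\tau+1$ on $G$ and is at most $\tau$ elsewhere.

If $N=8$, none of $X_0,Y_0,G$ has period $4$. For otherwise all three would, by the degree conditions, and $|Y_0\setminus(g+X_0)|$ would be even. Write $r_S(h)=|S\cap(S+h)|$.

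\emph{Case $\tau=0$.} Here $N\in\{6,7\}$. After translation, $X'=\{0,u\}$, $Y'=\{0,v\}$ and $G=\{0,v,-u,v-u\}$, so $v\ne\pm u$. The inclusion $Y'\subseteq G+\xi$ holds exactly for $\xi\in X'$. Thus $r_G(v)=2$, and likewise $r_G(u)=2$. This excludes $2u=0$, $2v=0$, $u=\pm2v$ and $v=\pm2u$. No such pair $u,v$ exists modulo $6$ or $7$.

\emph{Case $\tau=1$.} Here $N\in\{7,8\}$, $|X'|=|Y'|=3$, and
\[ \sum_{h\ne0}r_{X'}(h)\,r_{Y'}(h)=\sum_g\nu(g)(\nu(g)-1)=8. \]
For a set of three residues modulo $7$, the vector $(r(1),r(2),r(3))$ is $(1,1,1)$ or a cyclic shift of $(2,1,0)$. The sum is then $4$, $6$ or $10$. Modulo $8$, the vector $(r(1),\dots,r(4))$ is one of
\[ (2,1,0,0),\ (0,1,2,0),\ (1,1,1,0),\ (0,2,0,2),\ (1,0,1,2), \]
and the sum is $8$ only if both sets are of the last type. After translation, $X'=\{0,4,u\}$ and $Y'=\{0,4,v\}$ with $u,v$ odd. Then $\nu(0),\nu(4)\ge2$ and $\nu(2),\nu(6)\le1$, and $\nu$ has period $4$ on the odd residues. So $G$ has period $4$, a contradiction.

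\emph{Case $\tau=2$.} Here $N=8$, all three sets have four elements, and all their elements have degree $3$. Any two elements of $X_0$ are thus sent into $Y_0$ by at least two common $g\in G$. So each difference of $X_0$ occurs at least twice in $Y_0$, and conversely. It follows that $r_{X_0}$ never takes the value $1$. But a set of four residues modulo $8$ without period $4$ is affinely equivalent to one of
\[ \{0,1,2,3\},\quad\{0,1,2,4\},\quad\{0,1,3,4\},\quad\{0,1,2,5\}; \]
the orbits have $16+32+8+8=\binom84-6$ members. The first two sets have $r(3)=1$ and the last two have $r(2)=1$, a contradiction.

\smallskip\noindent\emph{Step 4: conclusion.}
As $N\le8$, we get $N=\sigma+\rho+\pi=8$ and $\delta=\tau=0$. So $|X_0|+|Y_0|+|G|=16$.

Each component of the graph on $X_0\sqcup Y_0$ has at least $\rho+1$ vertices in $X_0$ and $\sigma+1$ in $Y_0$. Two components would force $(\sigma,\rho,\pi)=(2,2,4)$ and three vertices on each side of each component. This allows at most $18$ edges, whereas \eqref{sol} gives $20$. So the partial coset is one component, and the other $\kappa-1$ components have $16$ vertices each. Adding the three coordinate lines gives $n=16(\kappa-1)+19$.
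\end{proof}

\begin{proof}[Proof of Result \ref{main} (2)]
Suppose that $\Ac$ is free, not inductively free, and has $n\le16d+18$ lines, with $d$ large.

If $\Ac\setminus\{H\}$ is free, then it is not inductively free either. Moreover, $H$ contains two points of multiplicity at least three. Otherwise $n_H=n-m_P+1$ for some intersection point $P\in H$, so $m_P-1\in\{a,b\}$ by Theorem \ref{abe} (1), and $\Ac$ would be inductively free by Lemma \ref{count}. Thus $\Ac\setminus\{H\}$ determines $H$, and deleting $H$ does not decrease the dimension of the moduli space.

We may therefore assume that $\Ac$ is minimal. As $d/2\le n\le17d$, Proposition \ref{structure} applies with $c=1/17$. It gives $2N(d-C)\le16d+18$, so $N\le8$ for large $d$. By Lemma \ref{eight}, $n=16(\kappa-1)+19\ge16d+19$, a contradiction.
\end{proof}

We have not determined how large $d$ must be. Some restriction is necessary, since $13$ lines suffice for $d=1$.

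\end{document}
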